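# Fictitious Play in Identical Interest Stochastic Games: A Proof by Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the theorem of Baudin and Laraki (2022a) that fictitious play (FP) converges to the set of stationary Nash equilibria in identical interest discounted stochastic games. We subtract from the continuation payoffs a vanishing quantity that is the same in every state. This changes no best response, and it makes the payoffs nondecreasing. Monotone convergence then replaces the Grönwall estimates, decay rates and stochastic approximations of earlier proofs. One deterministic argument covers the synchronous and asynchronous procedures, with no relation between their timescales. The same shift handles the best-response dynamics.

## 1. Introduction

*In a static game with a common payoff*, fictitious play (Brown, 1951; Robinson, 1951) converges for a simple reason: each step raises the payoff of the empirical profile, up to a summable error (Monderer and Shapley, 1996). *In a stochastic game* (Shapley, 1953), the players must also estimate continuation payoffs. These estimates can fall, and a fall in one state lowers the payoffs in the states that lead to it. Baudin and Laraki (2022a) proved that FP converges nevertheless. Much of their proof is spent controlling these falls.

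We show that the falls can be removed by a change of variables. Best responses depend on the continuation payoffs only up to an additive constant, which the analyst may choose anew at each stage. For a suitable choice, the shifted estimates $v_n$ and the targets $\Gamma_n$ towards which they move satisfy

$$v_n\le v_{n+1}\le \Gamma_n\le \Gamma_{n+1}$$

in every state, from the first stage on.

**Contributions.**

- We prove the convergence theorem of Baudin and Laraki (2022a, Theorem 4.1) in full, using Taylor's formula and monotone sequences. No convergence result from the literature is used.
- The proof needs fewer hypotheses. The steps of the payoff estimates need not decrease or vanish. Each state need only be visited infinitely often, however rarely.
- We obtain the corresponding continuous-time theorem in the same way.

**Outline.** Section 2 sets up the model and Section 3 reviews earlier proofs. Sections 4 and 5 state the results in discrete and continuous time. Their complete proofs are in Appendices A and B, and Appendix C proves three standard facts.

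## 2. Background

**Definition 2.1 (Identical interest stochastic game).** The game has finite sets of states $S$, players $I$ and actions $A^i$, $i\in I$, and a discount factor $\delta\in(0,1)$. If the action profile $a$ is played in state $s$, every player receives $r_s(a)$ and the next state is $s'$ with probability $P_{ss'}(a)$. Players observe states and past actions. Each maximizes the expectation of $(1-\delta)\sum_{n\ge0}\delta^n r_{s_n}(a_n)$.

We extend $r_s$ and $P_{ss'}$ multilinearly to the set $X=\prod_i\Delta(A^i)$ of mixed action profiles. A stationary profile is an element $x=(x_s)_{s\in S}$ of $X^S$. It is a *stationary Nash equilibrium* if, from every initial state, no player gains by deviating to any behavioral strategy. Vectors of $\mathbb R^S$ are compared coordinatewise, and a scalar added to a vector is added to each coordinate.

**The auxiliary game.** For $u\in\mathbb R^S$, Shapley's auxiliary game in state $s$ has the common payoff

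$$f_{s,u}(y)=(1-\delta)r_s(y)+\delta\sum_{s'}P_{ss'}(y)u_{s'},\qquad y\in X.$$

Let $\mathrm{br}^i_{s,u}(y^{-i})$ be the set of best responses, pure or mixed, of player $i$ in this game. Define the *gap*

$$D_s(y,u)=\sum_{i\in I}\Big(\max_{b\in A^i}f_{s,u}(b,y^{-i})-f_{s,u}(y)\Big).$$

Each term of this sum is nonnegative. As a sum of maxima of polynomials, $D_s$ is Lipschitz on bounded sets. The proof rests on two immediate properties:

$$u\le u'\ \Longrightarrow\ f_{s,u}\le f_{s,u'},\tag{1}$$

$$f_{s,u-c}=f_{s,u}-\delta c\quad\text{and}\quad D_s(y,u-c)=D_s(y,u)\qquad(c\in\mathbb R).\tag{2}$$

Equilibria are recognized by the following classical test (Fink, 1964), reproved in Appendix C.

**Proposition 2.2 (Equilibrium test).** *If $f_{s,u}(x_s)=u_s$ and $D_s(x_s,u)=0$ for all $s$, then $x$ is a stationary Nash equilibrium with payoff vector $u$.*

**Definition 2.3 (Ergodicity).** The game is ergodic if there is $T\ge1$ such that, for all states $s,s'$ and however the players choose their actions along the play, the game started at $s$ is in $s'$ at stage $T$ with positive probability.

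## 3. Related Work

**Fictitious play.** The one-step inequality (3) below, and its use to bound a weighted sum of gaps, are due to Monderer and Shapley (1996). The procedures studied here were defined by Baudin and Laraki (2022a), building on the zero-sum dynamics of Leslie, Perkins and Xu (2020).

**Earlier proofs.** The direct proof of Baudin and Laraki follows the smallest residual $w_n=\min_s\big(f_{s,u_n}(x_{n,s})-u_{n,s}\big)$, in the notation of Section 4. A discrete Grönwall lemma and a splitting of time at $\sqrt n$ give a polynomial lower bound on $w_n$, from which the payoffs converge. The gaps are then shown to vanish on average. A contradiction argument on long time windows, using a lower bound on the frequency of visits, upgrades this to convergence. Their second proof, for constant weights, uses asynchronous stochastic approximation, chain transitive sets and Sard's theorem.

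Later work treats related procedures with similar tools. Sayin, Zhang and Ozdaglar (2022) combine a recursion for the smallest residual with a limiting differential inclusion. Baudin and Laraki (2022b) study smooth FP by stochastic approximation. Donmez, Arslantas and Sayin (2026) extend these "quasi-monotonicity" techniques to payoff-based learning. In our proof monotonicity is exact, so the residual never has to be estimated.

**Dynamic programming.** Modified policy iteration is monotone when it starts from a subsolution of the Bellman equation (Puterman and Shin, 1978). An arbitrary start reduces to that case by adding a constant; see the analysis of optimistic policy iteration in Bertsekas (2012). We borrow this device. Our addition is to let the shift also absorb, at every stage, the loss caused by the players moving simultaneously.

**Barbălat's lemma.** To prove that the gaps vanish, we bound the increments of their squares. This is a discrete form of the passage to a higher power used for variants of Barbălat's lemma (Tao, 1997; Farkas and Wegner, 2016). It replaces the time windows and the visit frequencies.

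## 4. Discrete Time: Fictitious Play

**Updates.** The players keep an empirical profile $x_n\in X^S$ and a common estimate $u_n\in\mathbb R^S$ of the continuation payoffs. From arbitrary $x_0$ and $u_0$, these evolve by

$$\left\{\begin{aligned}
u_{n+1,s}&=(1-\lambda_n)u_{n,s}+\lambda_n f_{s,u_n}(x_{n,s}),\\
x_{n+1,s}&=x_{n,s}+\gamma_{n,s}(a_{n,s}-x_{n,s}),\\
a^i_{n,s}&\in \mathrm{br}^i_{s,u_n}(x^{-i}_{n,s}).
\end{aligned}\right.\tag{FP}$$

Ties are broken arbitrarily. Baudin and Laraki take $\lambda_n=\alpha_n/\sigma_n$, where $\sigma_n=\alpha_0+\dots+\alpha_n$ and

$$0<\alpha_{n+1}\le\alpha_n\le1,\qquad \sum_n\frac{\alpha_n}{\sigma_n}=\infty.\tag{H1}$$

Their two procedures differ in the steps $\gamma_{n,s}$.

**Asynchronous FP (AFP).** The game is actually played, with action profile $a_{n,s_n}$ at stage $n$. If stage $n$ is the $k$-th visit to $s$, then $\gamma_{n,s}=1/k$. If $s\ne s_n$, then $\gamma_{n,s}=0$ and the choice of $a_{n,s}$ is irrelevant.

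**Synchronous FP (SFP).** Every stage $n\ge0$ counts as a visit to every state, so $\gamma_{n,s}=1/(n+1)$.

We say that a solution of (FP) *converges to equilibrium* if there is $\Phi\in\mathbb R^S$ such that:

- $u_{n,s}\to\Phi_s$ and $f_{s,u_n}(x_{n,s})\to\Phi_s$ for every $s$;
- $\Phi$ is the payoff vector of a stationary Nash equilibrium;
- the distance from $x_n$ to the set of stationary Nash equilibria with payoff $\Phi$ tends to $0$.

**Theorem 4.1 (Convergence of FP; Baudin and Laraki, 2022a).** *Assume (H1). In every identical interest stochastic game, SFP converges to equilibrium. If the game is ergodic, AFP converges to equilibrium almost surely.*

We deduce it from a deterministic statement.

**Theorem 4.2 (Convergence with general steps).** *In an identical interest stochastic game, a solution of (FP) converges to equilibrium whenever, for every $s$,*

$$\lambda_n,\gamma_{n,s}\in[0,1],\qquad \sum_n\lambda_n=\sum_n\gamma_{n,s}=\infty,\qquad \sum_n\gamma_{n,s}^2<\infty.\tag{H2}$$

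*Proof of Theorem 4.1.* By (H1), $\lambda_n\in(0,1]$ and $\sum_n\lambda_n=\infty$. If $s$ is visited infinitely often, the nonzero terms of $(\gamma_{n,s})_n$ are $1,\frac12,\frac13,\dots$. Hence (H2) always holds for SFP. By Lemma C.2, it holds almost surely for AFP in an ergodic game. Apply Theorem 4.2 to each such trajectory. ∎

*Sketch of proof of Theorem 4.2.* With $u_n$ held fixed, a step raises the auxiliary payoff by $\gamma_{n,s}$ times the gap, minus an error of order $\gamma_{n,s}^2$. We deduct all future errors from this payoff in advance, and lower the initial estimate until it lies below its target. By (2), this only shifts $u_n$ by a constant. An estimate below its target rises, and by (1) this raises the targets in turn. Both are therefore nondecreasing, and they converge. Their total rise is finite, which forces the gaps to vanish. Appendix A gives the complete proof.

**Remark.** Avoiding decay rates matters, because no polynomial bound on $w_n$ holds throughout (H1). Take one state, one action, $r=0$, $u_0=1$ and $\alpha_n=1/(n+1)$. Then $-w_n=(1-\delta)\prod_{k<n}\big(1-(1-\delta)\lambda_k\big)$ is of order $(\log n)^{-(1-\delta)}$. The bound in the original direct proof is computed with steps $1/n$ and must be modified for slower ones. The argument below treats all steps alike.

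## 5. Continuous Time: Best-Response Dynamics

Let $\alpha$ and $\beta_s$, $s\in S$, be bounded, measurable, nonnegative functions on $\mathbb R_+$. A solution of the best-response dynamics is a locally absolutely continuous path $(x(t),u(t))$ in $X^S\times\mathbb R^S$ such that, almost everywhere,

$$\dot u_s=\alpha(t)\big(f_{s,u}(x_s)-u_s\big),\qquad \dot x^i_s\in\beta_s(t)\big(\mathrm{br}^i_{s,u}(x_s^{-i})-x^i_s\big).\tag{BRD}$$

Convergence to equilibrium is defined as in Section 4.

**Theorem 5.1 (Convergence of BRD).** *In an identical interest stochastic game, if $\int_0^\infty\alpha=\int_0^\infty\beta_s=\infty$ for every $s$, then every solution of (BRD) converges to equilibrium.*

This contains Theorem 5.1 of Baudin and Laraki (2022a), where $\alpha$ is continuous and nonincreasing and the $\beta_s$ are bounded away from $0$. Continuous time has no second-order error, so the shift only has to correct the initial condition. The proof is in Appendix B.

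## 6. Conclusion

Up to a vanishing additive constant, the payoffs of fictitious play in an identical interest stochastic game are nondecreasing, and convergence follows from this fact.

The argument uses two features of the procedures. First, the players share one estimate $u_n$, so the auxiliary games have identical interests. We do not treat the separate results of Baudin and Laraki on different priors and on zero-sum games. Second, the step $\lambda_n$ is the same in all states, so a constant shift remains constant. It would be interesting to know what can replace the shift when only the estimate of the current state is updated.

## A. Convergence of Fictitious Play

*Proof of Theorem 4.2.* Fix a solution of (FP) satisfying (H2), and write $\Delta_{n,s}=D_s(x_{n,s},u_n)\ge0$. Let $M$ bound all the numbers $|r_s(a)|$ and $|u_{0,s}|$. By induction, $\|u_n\|_\infty\le M$ and $|f_{s,u_n}|\le M$ on $X$ for all $n$.

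**A step gains the gap, up to second order.** Let $\varphi(t)=f_{s,u_n}\big(x_{n,s}+t(a_{n,s}-x_{n,s})\big)$ for $t\in[0,1]$. Since $f_{s,u_n}$ is multilinear and each $a^i_{n,s}$ is a best response, $\varphi'(0)=\Delta_{n,s}$. Each ordered pair of distinct players contributes four signed values of $f_{s,u_n}$ to $\varphi''$, so $|\varphi''|\le4|I|^2M$. With $C=2|I|^2M$, Taylor's formula gives

$$f_{s,u_n}(x_{n+1,s})\ge f_{s,u_n}(x_{n,s})+\gamma_{n,s}\Delta_{n,s}-C\gamma_{n,s}^2.\tag{3}$$

**The shifted payoffs are nondecreasing.** Let $\tau_n=C\sum_{k\ge n}\sum_s\gamma_{k,s}^2$ be the total error still to come. By (H2), it is finite and tends to $0$. Define nonnegative numbers $c_n$ by

$$c_0=\frac{2M+\tau_0}{1-\delta},\qquad c_{n+1}=(1-\lambda_n)c_n+\lambda_n(\delta c_n+\tau_n),$$

and set

$$v_n=u_n-c_n,\qquad \Gamma_{n,s}=f_{s,v_n}(x_{n,s})-\tau_n=f_{s,u_n}(x_{n,s})-(\delta c_n+\tau_n).$$

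Subtracting the recursion for $c_n$ from the one for $u_n$ gives

$$v_{n+1}=(1-\lambda_n)v_n+\lambda_n\Gamma_n.\tag{4}$$

We have $v_0\le\Gamma_0$, because $\Gamma_{0,s}-v_{0,s}\ge-2M+(1-\delta)c_0-\tau_0=0$. Suppose that $v_n\le\Gamma_n$. Then $v_n\le v_{n+1}\le\Gamma_n$ by (4), and

$$\begin{aligned}
\Gamma_{n+1,s}&\ge f_{s,v_n}(x_{n+1,s})-\tau_{n+1}&&\text{by (1)}\\
&\ge f_{s,v_n}(x_{n,s})+\gamma_{n,s}\Delta_{n,s}-C\gamma_{n,s}^2-\tau_{n+1}&&\text{by (2) and (3)}\\
&\ge\Gamma_{n,s}+\gamma_{n,s}\Delta_{n,s}&&\text{by definition of }\tau_n.
\end{aligned}\tag{5}$$

In particular $v_{n+1}\le\Gamma_{n+1}$. By induction, (5) holds for all $n$, and so does

$$v_n\le v_{n+1}\le\Gamma_n\le\Gamma_{n+1}.$$

**The payoffs converge to a common limit.** Since $\Gamma_n\le M$, the sequence $\Gamma_n$ has a limit $\Phi$. By (4), $v_n$ is a running average of $\Gamma_n$, so $v_n\to\Phi$ (Lemma C.1). Likewise $c_n$ is a running average of $\tau_n/(1-\delta)$, with steps $(1-\delta)\lambda_n$, so $c_n\to0$. Hence $u_{n,s}$ and $f_{s,u_n}(x_{n,s})$ both tend to $\Phi_s$.

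**The gaps vanish.** Fix $s$, and drop it from $\gamma_{n,s}$ and $\Delta_{n,s}$. Put $d_n=\|v_{n+1}-v_n\|_1$. By (5) and the monotonicity of $v_n$,

$$\sum_n\gamma_n\Delta_n\le\Phi_s-\Gamma_{0,s}<\infty,\qquad \sum_nd_n=\|\Phi-v_0\|_1<\infty.\tag{6}$$

By (2), $\Delta_n=D_s(x_{n,s},v_n)$. As $D_s$ is Lipschitz on bounded sets, $\Delta_n$ is bounded and $\Delta_{n+1}\le\Delta_n+L(\gamma_n+d_n)$ for some constant $L$. Squaring gives

$$\Delta_{n+1}^2\le\Delta_n^2+q_n,\qquad q_n=2L(\gamma_n+d_n)\Delta_n+L^2(\gamma_n+d_n)^2.$$

The series $\sum_nq_n$ converges, by (6) and $\sum_n\gamma_n^2<\infty$. For every $n$,

$$\limsup_{k\to\infty}\Delta_k^2\le\Delta_n^2+\sum_{k\ge n}q_k.$$

Since $\sum_n\gamma_n=\infty$, (6) gives $\liminf_n\Delta_n=0$. The right-hand side can therefore be made arbitrarily small, and $\Delta_n\to0$.

**The limit points are equilibria.** Let $x$ be a limit point of $(x_n)$. By continuity, $f_{s,\Phi}(x_s)=\Phi_s$ and $D_s(x_s,\Phi)=0$ for all $s$. By Proposition 2.2, $x$ is a stationary Nash equilibrium with payoff $\Phi$. As $X^S$ is compact, limit points exist and the distance from $x_n$ to the set of limit points tends to $0$. ∎

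## B. Convergence of Best-Response Dynamics

*Proof of Theorem 5.1.* Put $\theta(t)=\int_0^t\alpha$ and

$$v=u-c_0e^{-(1-\delta)\theta},\qquad \Gamma_s=f_{s,v}(x_s),\qquad g=\Gamma-v,\qquad \Delta_s=D_s(x_s,v),$$

where $c_0$ is large enough that $g_s(0)>0$ for all $s$. By (2) and multilinearity, almost everywhere,

$$\dot v=\alpha g,\qquad \dot\Gamma_s=\beta_s\Delta_s+\delta\alpha\sum_{s'}P_{ss'}(x_s)g_{s'},\qquad \frac{d}{dt}\big(e^{\theta}g\big)=e^{\theta}\dot\Gamma.$$

As long as $g\ge0$, we have $\dot\Gamma\ge0$, so $e^\theta g$ is nondecreasing. There is thus no first time at which a coordinate of $g$ vanishes. Hence $v\le\Gamma$ at all times, and both are nondecreasing.

Let $R=\max_{s,a}r_s(a)$. Then $\max_sv_s\le\max_s\Gamma_s\le(1-\delta)R+\delta\max_sv_s$, so $v\le\Gamma\le R$ and both converge. Since $\int\alpha g_s=\int\dot v_s<\infty$ and $\int\alpha=\infty$, they have the same limit $\Phi$. The shift vanishes, so $u_s$ and $f_{s,u}(x_s)$ also tend to $\Phi_s$.

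Finally, $\int\beta_s\Delta_s\le\int\dot\Gamma_s<\infty$ and $\int\|\dot v\|_1<\infty$. As $D_s$ is Lipschitz on bounded sets, $\Delta_s$ is bounded and locally absolutely continuous, with $|\dot\Delta_s|\le L(\beta_s+\|\dot v\|_1)$ for some $L$. So $\Delta_s^2$ has an integrable derivative and converges. Its limit is $0$ because $\int\beta_s=\infty$. We conclude as in the last step of Appendix A. ∎

## C. Technical Lemmas

**Lemma C.1 (Running averages).** *Let $y_{n+1}=(1-\kappa_n)y_n+\kappa_nz_n$, with $\kappa_n\in[0,1]$ and $\sum_n\kappa_n=\infty$. If $z_n\to z$, then $y_n\to z$.*

*Proof.* For $n\ge N$, induction gives

$$|y_n-z|\le|y_N-z|\prod_{k=N}^{n-1}(1-\kappa_k)+\sup_{k\ge N}|z_k-z|.$$

The product tends to $0$ as $n\to\infty$. Then let $N\to\infty$. ∎

**Lemma C.2 (Visits).** *In an ergodic game, under any strategies, every state is almost surely visited infinitely often.*

*Proof.* There are finitely many pure strategy profiles for $T$ stages, so under these the probabilities in Definition 2.3 are at least some $p>0$. Given any history, the play of the next $T$ stages is a mixture of such profiles, so the same bound holds conditionally. Hence $s_{n+T},s_{n+2T},\dots,s_{n+kT}$ all differ from a given state with probability at most $(1-p)^k$. Let $k\to\infty$, and take a union over $n$ and over the states. ∎

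*Proof of Proposition 2.2.* The hypotheses give $f_{s,u}(b,x_s^{-i})\le u_s$ for all $s$, $i$ and $b\in A^i$. If player $i$ uses any behavioral strategy against $x^{-i}$, then

$$\mathbb E\big[(1-\delta)r_{s_n}(a_n)\big]\le\mathbb E[u_{s_n}]-\delta\,\mathbb E[u_{s_{n+1}}],$$

with equality if that strategy is $x^i$. Multiply by $\delta^n$ and sum over $n$. The player's payoff is at most $u_{s_0}$, and it equals $u_{s_0}$ under $x^i$. ∎
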